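\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\begin{document}
\title{Geometric Critical Exponents: Exact Amplitudes and a Log-Periodic Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The scalar curvature $R$ and the geodesic expansion $\theta$ of an information metric have been proposed to obey the universal laws $R\sim\lambda^{-2}$ and $\theta\sim\lambda^{-1}$, where $\lambda$ is the geodesic length from a critical point. We determine when these laws hold. For scaling metrics with any number of couplings and arbitrary smooth scaling functions, we prove the corresponding upper bounds. With two couplings we show that $\kappa=\lim\lambda^2R/2$ exists, and that both laws hold if and only if $\kappa\le 1/4$ and $\kappa\neq0$. Above this threshold, $\lambda\theta$ is log-periodic and has infinitely many poles. The square lattice Ising model is above it, with $\kappa=49/64$. Under Widom scaling with $\alpha>0$, exactly one geodesic reaches an Ising-like critical point, and on it $\kappa=\gamma(\gamma-\alpha)/(2-\alpha)^2$, which exceeds $1/4$ in three dimensions.
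\end{abstract}

\section{Introduction}

The couplings of a many-body system are coordinates on a Riemannian manifold. For a classical system the metric is the Hessian $g_{ij}=\partial_i\partial_j\psi$ of the logarithm of the partition function per site, taken in parameters that enter the Boltzmann exponent linearly \cite{rupp}. For a quantum system it is built from the ground states \cite{pv}. A continuous transition typically appears as a curvature singularity at a finite distance, and one can ask how the invariants of the manifold depend on that distance.

Let $\Gamma$ be a geodesic ending at the critical point, $\lambda$ the arc length measured from that point, and $u$ the unit tangent. An overdot denotes $d/d\lambda$, and $R$ is taken to be positive on a sphere. A congruence is a smooth family of geodesics containing $\Gamma$. Its expansion $\theta=\nabla_iu^i$ is the logarithmic derivative of its cross section. In two dimensions the cross section is a normal Jacobi field $J$, so that
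\begin{equation}
\theta=\dot J/J,\qquad \ddot J+\tfrac12RJ=0 .
\label{jacobi}
\end{equation}
This is equivalent to the Raychaudhuri equation $\dot\theta+\theta^2+R/2=0$. A zero of $J$ is a focal point of the congruence and a pole of $\theta$. Two zeros of the same $J$ are conjugate points, and a geodesic segment with such a pair in its interior is not even locally shortest \cite{docarmo}.

Kumar and Sarkar \cite{ks} proposed that
\begin{equation}
R\sim\lambda^{-2},\qquad\theta\sim\lambda^{-1}
\label{claim}
\end{equation}
in all two-parameter systems with a power law curvature singularity. They supported this with examples and an argument based on the Raychaudhuri equation, which left open the possibility of exponentially converging congruences. Maity, Mahapatra and Sarkar \cite{mms} later obtained Eq.~(\ref{claim}) from the linearized renormalization group, after replacing the scaling functions by constants, and asked for an extension to more couplings. Both works compute with metrics that have a cyclic coordinate.

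Here we keep the full metric. The decisive quantity turns out to be the amplitude $\kappa=\lim_{\lambda\to0}\lambda^2R/2$. When $\kappa>1/4$, the second law in Eq.~(\ref{claim}) is replaced, for every congruence, by
\begin{equation}
\lambda\theta=\tfrac12+\omega\cot\Phi,\qquad \frac{d\Phi}{d\ln\lambda}\to\omega,\qquad \omega=\sqrt{\kappa-\tfrac14}.
\label{cot}
\end{equation}
Focal points then accumulate at the critical point, with successive distances in the limiting ratio $e^{\pi/\omega}$. Our main results are the following.

\begin{enumerate}
\item For a classical or quantum scaling metric with any number of couplings, $R=O(\lambda^{-2})$ on every geodesic that reaches criticality. Also, $\theta=O(\lambda^{-1})$ for every rotation-free congruence without focal points, which excludes exponential convergence (Theorem~\ref{anydim}).
\item With two couplings $\kappa$ exists, and Eq.~(\ref{claim}) holds if and only if $\kappa\le1/4$ and $\kappa\ne0$ (Theorem~\ref{twodim}).
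\item At an Ising-like critical point that obeys Widom scaling with $\alpha>0$, or mean field theory, exactly one geodesic reaches criticality through single-phase states. Its $\kappa$ is fixed by $\alpha$ and $\gamma$ (Theorem~\ref{unique}).
\item The Ising chain and the square lattice Ising model obey Eq.~(\ref{cot}), and no scaling hypothesis is needed to show this (Section 2). Hence Eq.~(\ref{claim}) is not universal.
\end{enumerate}

Several ingredients are known. The two-parameter curvature in zero field, and its critical behavior, go back to \cite{jm,rupp}; see also \cite{jjk}. Scaling was formulated as a homothety of the metric in \cite{diosi}, and Dolan \cite{dolan} studied which renormalization group trajectories are geodesics. The number $1/4$ is Kneser's oscillation threshold \cite{hartman}, familiar from the inverse square potential and the Efimov effect \cite{efimov}. More recently, Sawchuk and Sivak \cite{ss} used transverse curvature and conjugate points to detect symmetry breaking of optimal protocols in finite systems. Basri and Raz \cite{br} applied Widom scaling to the finiteness of thermodynamic length, and caustics on quantum state spaces are discussed in \cite{khb}. To our knowledge, the classification of geodesics given here and the accumulation of conjugate points at criticality are new.

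Section 2 works out examples, and Section 3 contains the general argument. Appendix A supplies the input for the square lattice. Appendices B and C describe cases in which the exponent of $R$ also changes.

\section{Some Examples}

Consider a ferromagnet whose potential $\psi(t,h)$ is smooth and even in the reduced field $h$ for $t>0$, with $t$ proportional to $1/T_c-1/T$. The line $h=0$ is fixed by the isometry $h\to-h$, so it is a geodesic. On this line write $c=\psi_{tt}>0$ and $\chi=\psi_{hh}>0$, and let a prime denote $d/dt$.

For a Hessian metric the Christoffel symbols of the first kind are $\frac12\psi_{ijk}$, and fourth derivatives cancel from the Riemann tensor. The sectional curvature $K_{ij}$ of a coordinate plane is therefore given by
\begin{equation}
(g_{ii}g_{jj}-g_{ij}^2)K_{ij}=\tfrac14\sum_{k,l}g^{kl}\left(\psi_{ijk}\psi_{ijl}-\psi_{iik}\psi_{jjl}\right).
\label{hess}
\end{equation}
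At $h=0$ the only third derivatives that survive are $\psi_{ttt}=c'$ and $\psi_{thh}=\chi'$. This gives the exact expression
\begin{equation}
R=\frac1{2c}\,\frac{\chi'}{\chi}\left(\frac{\chi'}{\chi}-\frac{c'}{c}\right).
\label{Rline}
\end{equation}

We begin with the Ising chain. Using the dimensionless coupling $x$ in place of $t$,
\[
\psi=\ln\left[e^x\cosh h+\sqrt{e^{2x}\sinh^2h+e^{-2x}}\right]=\ln(2\cosh x)+\tfrac12e^{2x}h^2+O(h^4).
\]
Thus $c=\operatorname{sech}^2x$ and $\chi=e^{2x}$. The length of the zero field line from the critical point $x=\infty$ is $\lambda=2\arctan e^{-x}$, and
\begin{equation}
R=1+e^{2x}=\frac1{\sin^2(\lambda/2)},\qquad\kappa=2 .
\end{equation}
If $R/2$ were exactly $\kappa/\lambda^2$, Eq.~(\ref{jacobi}) would have the solutions $\lambda^{1/2\pm\sqrt{1/4-\kappa}}$, which oscillate for $\kappa>1/4$. The Lemma of Section 3 shows that the existence of the limit $\kappa$ is enough for this. The chain therefore obeys Eq.~(\ref{cot}) with $\omega=\sqrt7/2$. In Appendix B of \cite{ks} the field is set to zero in the metric before differentiating, which reverses the sign of $R$, as is noted there. That change of sign removes the oscillation.

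For a transition at finite temperature we have the following.

\begin{theorem}\label{line}
Suppose that $tc'/c\to-\bar\alpha$ and $t\chi'/\chi\to-\gamma$ as $t\to0^+$, with $\bar\alpha<2$. Then on the zero field line
\begin{equation}
\kappa=\frac{\gamma(\gamma-\bar\alpha)}{(2-\bar\alpha)^2}.
\label{kappa}
\end{equation}
Every congruence containing this line obeys Eq.~(\ref{cot}) if
\begin{equation}
4(\gamma-1)(\gamma+1-\bar\alpha)>\bar\alpha^2 .
\label{crit}
\end{equation}
\end{theorem}

\begin{proof}
We have $c=t^{-\bar\alpha+o(1)}$ and $(t\sqrt c)'=\sqrt c\,(1-\bar\alpha/2+o(1))$. Hence $\lambda=\int_0^t\sqrt c\,dt$ is finite and $\lambda/(t\sqrt c)\to2/(2-\bar\alpha)$. Equation~(\ref{Rline}) gives $2ct^2R\to\gamma(\gamma-\bar\alpha)$, which proves Eq.~(\ref{kappa}). The inequality (\ref{crit}) is a rearrangement of $\kappa>1/4$, so the Lemma applies.
\end{proof}

In terms of the usual specific heat exponent, $\bar\alpha=\max(\alpha,0)$. Logarithmic factors in $c$ and $\chi$ are allowed. For $\bar\alpha=0$ the criterion is simply $\gamma>1$. Mean field theory lies exactly on the threshold, in agreement with the values $R\simeq1/(2\lambda^2)$ and $\theta\simeq1/(2\lambda)$ in Appendices A and D of \cite{ks}.

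For the square lattice the hypotheses can be verified, with $\bar\alpha=0$ and $\gamma=7/4$. We do this in Appendix A and obtain the following.

\begin{theorem}\label{ising}
For the nearest neighbor Ising model on the square lattice, $\lambda^2R\to49/32$ along $h=0$ as $T\to T_c^+$. Every congruence containing this line obeys Eq.~(\ref{cot}) with $\omega=\sqrt{33}/8$. For any fixed $\rho>e^{8\pi/\sqrt{33}}\approx79.4$ and all sufficiently small $t$, the zero field segment from $t$ to $t/\rho$ can be shortened by an arbitrarily small excursion to $h\neq0$.
\end{theorem}

To see what a metric with a cyclic coordinate misses, use the magnetization $m=\psi_h$ as a coordinate and put $a=1/\chi$. The Legendre transform is $\psi-hm=\psi(t,0)-\frac12am^2+O(m^4)$, and the metric is
\begin{equation}
\left[c-\tfrac12a''m^2+O(m^4)\right]dt^2+\left[a+O(m^2)\right]dm^2 .
\end{equation}
The model metric $t^{-\alpha}dt^2+t^\gamma dm^2$ of \cite{ks} omits the term $-\frac12a''m^2$. This term contributes $a''/(ac)=\gamma(\gamma-1)t^{\alpha-2}$ to $R$, which is of leading order unless $\gamma=1$. More generally, a cyclic coordinate supplies a Killing vector. On a geodesic that is nowhere tangent to this vector, its normal component is a Jacobi field without zeros. Such a calculation can never produce $\kappa>1/4$.

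Our last example is quantum. For the transverse XY chain with field $\cos x\in(-1,1)$ and anisotropy $\eta>0$, the metric is $[dx^2+d\eta^2/(1+\eta)^2]/(16\eta)$ \cite{zan,ks}. With $\eta=\tan^22\lambda$ it becomes $d\lambda^2+\frac1{16}\cot^2(2\lambda)\,dx^2$. On a line of constant $x$ we get $R=-16/\sin^22\lambda$ and $\kappa=-2$, and Eq.~(\ref{claim}) holds.

The table collects these cases. The three dimensional entry assumes the hypotheses of Theorem~\ref{line}, with $\alpha\approx0.110$ and $\gamma\approx1.237$ \cite{kos}.

\begin{center}
\begin{tabular}{lcl}
System & $\kappa$ & Behavior of $\lambda\theta$\\ \hline
Transverse XY chain & $-2$ & tends to $-1$ or $2$\\
Mean field theory & $1/4$ & tends to $1/2$\\
Three dimensional Ising class & $0.390$ & poles in the ratio $4.4\times10^3$\\
Square lattice Ising model & $49/64$ & poles in the ratio $79.4$\\
Ising chain & $2$ & poles in the ratio $10.7$
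\end{tabular}
\end{center}

\section{The General Argument}

We first record how $\kappa$ controls $\theta$. This is classical oscillation theory \cite{hartman}, and we include the short proof.

\begin{lemma}
On a surface, suppose that $q=\lambda^2R/2$ has a finite limit $\kappa$ along $\Gamma$.

(a) If $\kappa>1/4$, every congruence obeys Eq.~(\ref{cot}). If also $q-\kappa=O(\lambda^\epsilon)$ with $\epsilon>0$, then $\Phi=\omega\ln\lambda+\Phi_0+O(\lambda^\epsilon)$ for a constant $\Phi_0$.

(b) If $q\le\frac14+(2\ln\lambda)^{-2}$ for small $\lambda$, then for every congruence $\lambda\theta$ tends to one of the values $\frac12\pm\sqrt{1/4-\kappa}$.
\end{lemma}

\begin{proof}
Put $s=\ln\lambda$ and $J=\sqrt\lambda\,y(s)$. Then $y_{ss}+(q-\frac14)y=0$ and $\lambda\theta=\frac12+y_s/y$.

For (a), let $\Phi$ be a continuous polar angle of the nonzero vector $(y_s,\omega y)$. Then $y_s/y=\omega\cot\Phi$ and
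\begin{equation}
\Phi_s=\omega+\frac{q-\kappa}{\omega}\sin^2\Phi ,
\label{prufer}
\end{equation}
which gives both statements.

For (b), Sturm comparison with the solution $\sqrt{|s|}$ of $y_{ss}+y/(4s^2)=0$ shows that $y$ has no zeros for sufficiently negative $s$. There $w=y_s/y$ is finite and satisfies $w_s=\frac14-\kappa-w^2+o(1)$. Every level other than $\pm\sqrt{1/4-\kappa}$ can eventually be crossed in only one direction, so $w$ has a limit in $[-\infty,\infty]$ as $s\to-\infty$. The sign of $w_s$ excludes $-\infty$. The limit $+\infty$ would force a blow-up at finite $s$. A finite limit must be a zero of $\frac14-\kappa-w^2$.
\end{proof}

\subsection*{Any number of couplings}

Let $\tau$ be a logarithmic scale variable that tends to $-\infty$ at the critical point, and let $\phi\in\Sigma$ label the orbits of the scale transformation. Here $\Sigma$ is a compact manifold, possibly with boundary. A boundary allows us to cut along a coexistence line or to restrict to a sector. We call $g$ a \emph{scaling metric} if, in the coordinates $(\tau,\phi)$ on finitely many charts of $\Sigma$,
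\begin{equation}
g_{ij}=e^{2\tau}\left[\hat g_{ij}(\phi)+e_{ij}(\tau,\phi)\right].
\label{S}
\end{equation}
The matrix $\hat g$ is to be smooth and positive definite up to the boundary. The $e_{ij}$ and their first and second derivatives are to be $O(e^{\epsilon\tau})$ for some $\epsilon>0$. Thus $\hat g$ contains the scaling functions and $e_{ij}$ the corrections to scaling.

We write $g_0=e^{2\tau}\hat g$ and $X=\partial_\tau$. A geodesic \emph{reaches criticality} if it stays in the interior and $\tau\to-\infty$ along it. The notation $A\asymp B$ means that $A/B$ lies between two positive constants.

\begin{theorem}\label{anydim}
Let $\Gamma$ be any geodesic of a scaling metric that reaches criticality. Then it does so in finite length, and $\lambda\asymp e^\tau$. The Riemann tensor has norm $O(\lambda^{-2})$ along $\Gamma$, and $|R|\asymp\lambda^{-2}$ if the scalar curvature of $g_0$ has no zeros. Every rotation-free congruence with no focal points on $\Gamma$ for small $\lambda$ has $\theta=O(\lambda^{-1})$.
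\end{theorem}

\begin{proof}
Since $\nabla_uu=0$ and $(\mathcal L_Xg)_{ij}=2g_{ij}+e^{2\tau}\partial_\tau e_{ij}$, we have
\begin{equation}
\frac d{d\lambda}g(X,u)=\tfrac12(\mathcal L_Xg)(u,u)=1+O(e^{\epsilon\tau}).
\label{virial}
\end{equation}
Also $|g(X,u)|\le|X|\le Ce^\tau$, which tends to zero. The length is therefore finite and $g(X,u)=\lambda(1+o(1))$, so that $\lambda\le Ce^\tau$. Conversely, $e^\tau$ has bounded gradient, so $e^\tau\le C\lambda$. Integrating Eq.~(\ref{virial}) again now gives
\begin{equation}
g(X,u)=\lambda\left(1+O(\lambda^\epsilon)\right).
\label{Xu}
\end{equation}
By Eq.~(\ref{S}), the Riemann tensor has norm $O(e^{-2\tau})$, and $R=e^{-2\tau}[\hat R(\phi)+O(e^{\epsilon\tau})]$, where $e^{-2\tau}\hat R$ is the scalar curvature of $g_0$. The statements about curvature follow from the compactness of $\Sigma$.

For a rotation-free congruence, $B=\nabla u$ is symmetric on $u^\perp$. It satisfies $\dot B+B^2+\mathcal K=0$ with $\mathcal K=\mathrm{Riem}(\cdot,u)u$, and $\|\mathcal K\|\le C\lambda^{-2}$. Take a parallel unit normal $v$ and put $b=g(Bv,v)$, so that $g(B^2v,v)\ge b^2$. On an interval $[\ell/2,2\ell]$ we then have $\dot b\le k^2-b^2$ with $k=2\sqrt C/\ell$. Since $b$ is finite on the whole interval, comparison with the solutions $k\coth k(\lambda-\ell/2)$ and $k\coth k(\lambda-2\ell)$ gives
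\[
-k\coth(k\ell)\le b(\ell)\le k\coth(k\ell/2).
\]
Both bounds are constant multiples of $1/\ell$. Summing over an orthonormal frame gives $\theta=O(1/\lambda)$.
\end{proof}

The cross section of such a congruence lies between two powers of $\lambda$. For scaling metrics this settles the question of exponential convergence raised in \cite{ks}.

\subsection*{Two couplings}

Now let $\Sigma$ be a closed interval, as it is for a sector or for a plane cut along a coexistence line.

\begin{theorem}\label{twodim}
For such a scaling metric, $\kappa=\lim\lambda^2R/2$ exists on every geodesic that reaches criticality. If $\kappa\le1/4$, then for every congruence $\lambda\theta$ tends to one of the values $\frac12\pm\sqrt{1/4-\kappa}$. If $\kappa>1/4$, then for every congruence
\begin{equation}
\lambda\theta=\tfrac12+\omega\cot\left(\omega\ln\lambda+\Phi_0+O(\lambda^\epsilon)\right).
\label{cotsharp}
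\end{equation}
In particular, both laws in Eq.~(\ref{claim}) hold with nonzero amplitudes if and only if $\kappa\le1/4$ and $\kappa\ne0$.
\end{theorem}

\begin{proof}
\emph{Step 1: normal form.} A shift of $\tau$ by $\int(\hat g_{\tau\phi}/\hat g_{\tau\tau})\,d\phi$ makes $\hat g$ diagonal. After a reparametrization of $\phi$ we then have
\begin{equation}
g_0=e^{2\tau+2V(\phi)}\left(d\tau^2+d\phi^2\right),\qquad R=-2e^{-2\tau-2V}\left[V_{\phi\phi}+O(e^{\epsilon\tau})\right].
\label{normal}
\end{equation}
These changes preserve $X$ and the form of Eq.~(\ref{S}).

By Eq.~(\ref{Xu}) and $\lambda\asymp e^\tau$, we have $\dot\tau\asymp e^{-\tau}$ near the critical point, while $|\dot\phi|\le Ce^{-\tau}$. Thus $\Gamma$ is a graph $\phi(\tau)$ with bounded slope $p=d\phi/d\tau$. Combining Eq.~(\ref{Xu}) with the normalization of $u$ gives $\lambda=e^{\tau+V}(1+p^2)^{-1/2}(1+O(\lambda^\epsilon))$, and hence
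\begin{equation}
q=-\frac{V_{\phi\phi}}{1+p^2}+O(\lambda^\epsilon).
\label{qV}
\end{equation}
The geodesic equation for a graph is
\begin{equation}
\frac{dp}{d\tau}=(1+p^2)(V_\phi-p)+E(\tau,\phi,p).
\label{graph}
\end{equation}
Here $E$ is a cubic polynomial in $p$ whose coefficients are combinations of the differences between the Christoffel symbols of $g$ and $g_0$. For bounded $p$, both $E$ and its first derivatives in $(\phi,p)$ are $O(e^{\epsilon\tau})$.

\emph{Step 2: convergence.} The function $H=V-\frac12\ln(1+p^2)$ is bounded on $\Gamma$, and Eq.~(\ref{graph}) gives
\[
\frac{dH}{d\tau}=p^2+O(e^{\epsilon\tau}).
\]
So $p^2$ is integrable at $\tau=-\infty$. Since $dp/d\tau$ is bounded, $p\to0$. Integrating Eq.~(\ref{graph}) over $[\tau-1,\tau]$ then shows that $V_\phi(\phi(\tau))\to0$.

The set of limit points of $\phi(\tau)$ is connected, and $V_\phi$ vanishes on it. If it is a single point $\phi_0$, Eq.~(\ref{qV}) gives $\kappa=-V_{\phi\phi}(\phi_0)$. If it is an interval, $V_{\phi\phi}$ vanishes there and $\kappa=0$.

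\emph{Step 3: rigidity for $\kappa>0$.} Suppose $V_\phi(\phi_0)=0$ and $\kappa=-V_{\phi\phi}(\phi_0)>0$. If $\phi_0$ is an endpoint, extend the metric slightly beyond it with the same bounds. We claim that Eq.~(\ref{graph}) has exactly one solution with $Z=(\phi-\phi_0,p)\to0$ as $\tau\to-\infty$, and that $Z=O(e^{\epsilon\tau})$ for this solution. Write the equation as
\[
\frac{dZ}{d\tau}=MZ+N(\tau,Z),\qquad M=\begin{pmatrix}0&1\\-\kappa&-1\end{pmatrix}.
\]
Then $|N(\tau,0)|\le C_1e^{\epsilon\tau}$. On the set $|Z|\le\delta$, $\tau\le\tau_0$, the Lipschitz constant of $N$ in $Z$ is $L=O(\delta+e^{\epsilon\tau_0})$. Both eigenvalues of $M$ have negative real part, so $I=\int_0^\infty\|e^{M\sigma}\|\,d\sigma$ is finite. Variation of constants, with the initial time sent to $-\infty$, shows that the bounded solutions are exactly the bounded fixed points of
\[
(\mathcal TZ)(\tau)=\int_{-\infty}^\tau e^{M(\tau-\sigma)}N(\sigma,Z(\sigma))\,d\sigma .
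\]
For small $\delta$ and any sufficiently negative $\tau_0$, we have $IL\le\frac12$ and $2IC_1e^{\epsilon\tau_0}\le\delta$. Then $\mathcal T$ is a contraction of the ball $\sup_{\tau\le\tau_0}|Z|\le\delta$. It preserves the closed subset $|Z(\tau)|\le2IC_1e^{\epsilon\tau}$, so its unique fixed point lies in that subset. Any solution that tends to zero belongs to the ball once $\tau_0$ is sufficiently negative. This proves the claim.

By Eq.~(\ref{qV}), it follows that $q=\kappa+O(\lambda^\epsilon)$ whenever $\kappa>0$. Part (a) of the Lemma now covers $\kappa>1/4$. Part (b) covers $\kappa\le1/4$, including the threshold itself.
\end{proof}

\subsection*{The geodesic that reaches an Ising-like critical point}

For a thermodynamic metric the zeros of $V_\phi$ can be located without knowing the equation of state. Let $(t,h)$ be scaling fields, and cut their plane along the coexistence line $h=0$, $t<0$. We say that \emph{Widom scaling} holds if the following conditions are met.

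\begin{enumerate}
\item[(i)] On the cut plane $g$ is a scaling metric, and $g_0$ is the Hessian of a function $\psi^{\rm s}(t,h)$ that is even in $h$.
\item[(ii)] For some exponents $0\le\alpha<2$ and $\gamma>\alpha$,
\[
X\psi^{\rm s}=2\psi^{\rm s},\qquad X=y_t\,t\partial_t+y_h\,h\partial_h,\qquad y_t=\frac2{2-\alpha},\quad y_h=1+\frac\gamma{2-\alpha}.
\]
\item[(iii)] Away from the ray $h=0$, $t>0$, we have $\psi^{\rm s}_{th}\ne0$, including on both sides of the cut.
\end{enumerate}

Condition (ii) is the usual homogeneity of the singular free energy. Condition (iii) expresses that the magnitude of the order parameter decreases at a nonzero rate on heating. The corrections $e_{ij}$ need not be symmetric in $h$, so an asymmetric fluid is allowed.

For $\alpha>0$ the analytic background belongs to the corrections. In mean field theory its $t^2$ term belongs to $\psi^{\rm s}$. For instance, $\psi^{\rm s}=\frac12c_0t^2+\max_m(hm-\frac12tm^2-\frac14m^4)$ with $c_0>0$ has $g_0=c_0dt^2+(dh-m\,dt)^2/(t+3m^2)$, and satisfies all three conditions.

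\begin{theorem}\label{unique}
Under Widom scaling, exactly one geodesic reaches criticality, up to continuation away from the critical point. It is asymptotic to the ray $h=0$, $t>0$ in the scaling variable $\phi$, and on it
\begin{equation}
R=\frac{2\gamma(\gamma-\alpha)}{(2-\alpha)^2\lambda^2}\left(1+O(\lambda^\epsilon)\right).
\end{equation}
If Eq.~(\ref{crit}) holds with $\bar\alpha=\alpha$, every congruence containing this geodesic obeys Eq.~(\ref{cotsharp}). In that case any shortest path to the critical point meets the coexistence line arbitrarily close to that point.
\end{theorem}

\begin{proof}
We compute the one-form $X^\flat=g_0(X,\cdot)$ in two ways. From Eq.~(\ref{normal}), $X^\flat=e^{2\tau+2V}d\tau$. On the other hand, its components in the coordinates $(t,h)$ are $X^i\psi^{\rm s}_{ij}$, and differentiating $X\psi^{\rm s}=2\psi^{\rm s}$ shows that these equal $(2-y_j)\psi^{\rm s}_j$. Taking exterior derivatives,
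\begin{equation}
2V_\phi\,e^{2\tau+2V}\,d\phi\wedge d\tau=(y_t-y_h)\,\psi^{\rm s}_{th}\,dt\wedge dh .
\end{equation}
Since $\gamma>\alpha$, we have $y_t\ne y_h$. By (iii) and the symmetry in $h$, the function $V_\phi$ has exactly one zero $\phi_0$, which labels the ray $h=0$, $t>0$.

On this ray $\psi^{\rm s}_{tt}\propto t^{-\alpha}$ and $\psi^{\rm s}_{hh}\propto t^{-\gamma}$. Applying Theorem~\ref{line} and Eq.~(\ref{qV}) to $g_0$ gives
\[
-V_{\phi\phi}(\phi_0)=\frac{\gamma(\gamma-\alpha)}{(2-\alpha)^2}>0 .
\]
By Step 2, every geodesic of $g$ that reaches criticality has $(\phi,p)\to(\phi_0,0)$. By Step 3 there is exactly one such geodesic, and it has the stated curvature. The behavior of $\theta$ follows from Theorem~\ref{twodim}.

Finally, suppose that a shortest path avoided the coexistence line near its end. Its last portion would be a geodesic that reaches criticality, and hence the one just found. For $\kappa>1/4$ every such portion contains conjugate points in its interior, so it cannot be shortest.
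\end{proof}

\section{Summary and Discussion}

We have determined the range of validity of the geometric critical exponents of \cite{ks,mms}. For scaling metrics the curvature bound holds in every dimension and on every geodesic that reaches criticality. With two couplings, the law for the expansion depends on the amplitude of the curvature, and becomes log-periodic above $\kappa=1/4$. Mean field models lie on this threshold and the anisotropy transition of the XY chain lies below it, which explains why those examples obey Eq.~(\ref{claim}). The Ising chain and the square lattice lie above it. In the three dimensional Ising class, granted Widom scaling, $\theta\sim\lambda^{-1}$ fails on the only geodesic that reaches the critical point through single-phase states.

The results for the chain and the square lattice rest only on published exact results. Those for three dimensions are conditional on the stated scaling hypotheses. We have not proved uniqueness of the geodesic for $\alpha<0$ or for a logarithmic specific heat, because the metric is then not of the form (\ref{S}). Theorem~\ref{line} still applies to the zero field line in those cases. All lengths in this paper refer to the equilibrium metric. Whether the same accumulation of conjugate points occurs for the friction metric of \cite{ss,br}, which includes relaxation times, remains open.

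\section*{Appendix A : The Square Lattice Ising Model}

Here we prove Theorem~\ref{ising}. Let $x$ be the dimensionless coupling and $t=x_c-x>0$. Put $S=\sinh2x<1$ and $z=S+1/S>2$. We use four published results.

\begin{enumerate}
\item The function $\psi$ is jointly analytic near every point with $h=0$ and $0<x<x_c$ \cite{ott}.
\item Near $t=0$ one has $c=A_1(t)\ln(1/t)+A_2(t)$, with $A_1$ and $A_2$ analytic and $A_1(0)>0$ \cite{onsager}.
\item The product $t^{7/4}\chi$ tends to a positive constant as $t\to0^+$ \cite{wmtb}.
\item One has $\chi=S^{-1}(1-S^4)^{1/4}F(z)$, where
\begin{multline*}
F(z)=\sum_{n\ \rm odd}\frac1{n!}\int\prod_{j=1}^{n-1}\frac{d\varphi_j}{2\pi}\ \prod_{j=1}^n\frac1{\sqrt{v_j^2-1}}\\
\times\frac{1+\xi_1\cdots\xi_n}{1-\xi_1\cdots\xi_n}\ \prod_{j<k}\frac{4\xi_j\xi_k\sin^2\frac12(\varphi_j-\varphi_k)}{(1-\xi_j\xi_k)^2}.
\end{multline*}
The angles run over $[-\pi,\pi]$ with $\sum_j\varphi_j=0$ modulo $2\pi$, and $v_j=z-\cos\varphi_j$, $\xi_j=v_j-\sqrt{v_j^2-1}$. See Eqs.~(1.9), (3.13) and (3.17)--(3.20) of \cite{ongp}.
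\end{enumerate}

The first result justifies Eq.~(\ref{Rline}), and the second gives $tc'/c\to0$. It remains to show that the asymptotic formula for $\chi$ can be differentiated. We deduce this from convexity.

The class of nonnegative, nonincreasing, convex functions of $z>2$ is closed under products, sums and integrals. It contains $\xi_j$ and $(v_j^2-1)^{-1/2}$, since both are positive and decreasing, with second derivatives $(v_j^2-1)^{-3/2}$ and $(2v_j^2+1)(v_j^2-1)^{-5/2}$. The remaining factors of the integrand are convergent power series in the $\xi_j\in(0,1)$ with nonnegative coefficients. Hence $F$ is convex.

Regard $F$ as a function of $\zeta=z-2=(1-S)^2/S$. Since $1-S$ has a simple zero at $t=0$, the third result says that $\zeta F$ tends to a positive constant. For $0<\delta<1$, convexity gives
\[
\frac{F(\zeta)-F((1-\delta)\zeta)}{\delta F(\zeta)}\le\frac{\zeta}{F}\frac{dF}{d\zeta}\le\frac{F((1+\delta)\zeta)-F(\zeta)}{\delta F(\zeta)} .
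\]
As $\zeta\to0$ the outer expressions tend to $-1/(1-\delta)$ and $-1/(1+\delta)$. Letting $\delta\to0$, we find $d\ln F/d\ln\zeta\to-1$. Since $d\ln\zeta/d\ln t\to2$,
\[
\frac{t\chi'}{\chi}\to\frac14-2=-\frac74 .
\]
Theorem~\ref{line} now gives $\kappa=49/64$ and $\omega=\sqrt{33}/8$.

For the last statement of Theorem~\ref{ising}, note that $\lambda/(t\sqrt c)\to1$ implies $\lambda(t)/\lambda(t/\rho)\to\rho$. Equation~(\ref{prufer}) shows, uniformly over Jacobi fields, that consecutive zeros have distances whose ratio tends to $e^{\pi/\omega}<\rho$. For small $t$ the segment therefore has a pair of conjugate points in its interior, and there are shorter paths with the same endpoints arbitrarily close to it. These must leave the line $h=0$. \qed

\section*{Appendix B : Several Ordering Fields}

Let $\psi(t,h_1,\dots,h_N)$ be even in each $h_a$. Let $\chi_a$ be the corresponding zero field susceptibilities and put $L_a=\chi_a'/\chi_a$. On the zero field line the metric is diagonal, and Eq.~(\ref{hess}) gives
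\[
K_{ta}=\frac{L_a}{4c}\left(L_a-\frac{c'}c\right),\qquad K_{ab}=-\frac{L_aL_b}{4c}\quad(a\ne b).
\]
If $tc'/c\to-\bar\alpha$ with $\bar\alpha<2$, and $tL_a\to-\gamma_a$, the proof of Theorem~\ref{line} yields
\begin{equation}
\lambda^2R\to\frac2{(2-\bar\alpha)^2}\Big[\sum_a\gamma_a(\gamma_a-\bar\alpha)-\sum_{a<b}\gamma_a\gamma_b\Big].
\end{equation}
Each $(t,h_a)$ plane is totally geodesic. Conjugate points therefore accumulate as soon as one $\gamma_a$ satisfies Eq.~(\ref{crit}).

With $O(N)$ symmetry all the $L_a$ equal $\chi'/\chi$, and we have exactly
\begin{equation}
R=\frac{N}{4c}\frac{\chi'}{\chi}\left[(3-N)\frac{\chi'}\chi-\frac{2c'}c\right].
\end{equation}
The first term vanishes for a Heisenberg ferromagnet, $N=3$. Assume the usual cusp in the specific heat: $c\to c_0>0$ and $t^{1+\alpha}c'\to-c_1\ne0$, with $-1<\alpha<0$. Then $\lambda\simeq\sqrt{c_0}\,t$ and
\[
R\simeq-\frac{3\gamma c_1}{2c_0^2}\,t^{-2-\alpha}\propto\lambda^{-2-\alpha}.
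\]
In three dimensions $\alpha\approx-0.13$ \cite{heis}. The curvature of this four-parameter manifold then diverges along the zero field line with an exponent near $1.87$.

\section*{Appendix C : The Kosterlitz--Thouless Transition}

A power law divergence of $R$ does not by itself fix the exponent, even with two couplings. Consider the planar rotor model with a field along one axis. Assume the Kosterlitz behavior \cite{kost} in differentiated form: $t^{3/2}\chi'/\chi\to-b$ with $b>0$, while $c\to c_0>0$ and $c'$ stays bounded. Then $\lambda\simeq\sqrt{c_0}\,t$, and Eq.~(\ref{Rline}) gives
\[
R\simeq\frac{b^2}{2c_0t^3}\simeq\frac{b^2\sqrt{c_0}}{2\lambda^3}.
\]
Thus a hypothesis such as Eq.~(\ref{S}) cannot be dropped from Theorem~\ref{anydim}.

\end{document}
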